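# TASEP behind an arbitrary moving wall: a uniform Airy₂ approximation and Gumbel fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Gernholt found the limit law of a tagged particle in TASEP behind a moving wall when the wall acts in finitely many separated, non-degenerate time windows. We remove these restrictions. Uniformly over walls, the distribution of the particle is asymptotically the probability that a single Airy₂ process, run over a diverging time interval, stays below an explicit barrier. This gives the product formula under weaker hypotheses, with a sharp growth condition. It also gives a new regime. If the wall acts during a whole interval of times, or has a degenerate contact, the particle lags by order $T^{1/3}(\log T)^{2/3}$ and has Gumbel fluctuations of order $T^{1/3}(\log T)^{-1/3}$.

## 1. Introduction and results

### 1.1 The model and previous results

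Particles $n=1,2,\dots$ start at the sites $1-n$ and jump to the right at rate one under exclusion. A *wall* is any non-decreasing function $f:[0,\infty)\to[0,\infty]$. A jump at time $t$ to a site larger than $f(t)$ is suppressed. The value $f(0)$ does not affect the dynamics, so we set $f(0)=0$.

Let $x_n^f(t)$ and $x_n(t)$ be the positions with and without the wall. The numbers of jumps are $Y^f=x_n^f+n-1$ and $Y=x_n+n-1$. We write $\mathcal A$ for the stationary Airy₂ process.

Borodin, Bufetov and Ferrari [BBF] found the limit law of $x^f_{\alpha T}(T)$ when the wall matters in one time window of length $O(T^{2/3})$. Ferrari and Gernholt [FG, Theorem 2.5, Remarks 2.4 and 2.6] treated a fixed number of windows, at mutual distance at least $T^{2/3+c}$ for some $c>0$. They assume that the rescaled wall profiles $g_i$ are piecewise continuous with $g_i(\theta)\ge\theta^2/2-M$. The limit is then a product of distribution functions of the variables $\sup(\mathcal A-g_i)$. Gernholt [G] extended this to general initial conditions under the same type of assumption on the wall, and [FG2] studies a half-space variant. To my knowledge, no limit law was known for a continuum of contact times or for a degenerate contact.

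For the Airy processes themselves, the first-order growth of the maximum over a long interval is due to Pu [P] and to Basu and Bhattacharjee [BB]. Chen and Pu [CP] proved a Gumbel law for the Airy₁ process.

### 1.2 The main theorem

For $t>n$ put
$$\rho=\sqrt{n/t},\quad v=1-\rho,\quad \mu=tv^2,\quad \sigma=t^{1/3}v^{2/3}\rho^{-1/3},\quad \ell=\frac{2\sigma^2}{v},\quad \tau(t)=\int_n^t\frac{dt'}{\ell(t')},$$
and let $X(t)=(\mu(t)-Y(t))/\sigma(t)$. Fix any sequence $K_n\to\infty$ and set $t_*=n+K_n\sqrt n$.

**Theorem 1.** *As $n\to\infty$,*
$$\mathbb P\big(Y^f(T)\ge m\big)-\mathbb P\Big(\mathcal A(\tau(t))\le\frac{\mu(t)+f(T-t)-m}{\sigma(t)}\ \text{ for all }t\in[t_*,T]\Big)\longrightarrow0,$$
*uniformly over all $T\in[t_*,e^n]$, all walls $f$, and all integers $1\le m\le f(T-t_*)$.*

Nothing is assumed about the shape or regularity of the wall, or about the number of times at which it acts. The ratio $n/T$ may tend to $0$ or to $1$.

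The condition on $m$ excludes only a non-Airy boundary case. The first jump time of particle $n$ is a sum of $n$ exponential variables. So if the wall reaches $m$ later than $T-n+K_n\sqrt n$, then $\mathbb P(Y^f(T)\ge m)\to0$. If it does so at a time $T-n+O(\sqrt n)$, Gaussian laws occur, for example when $m=1$.

Theorem 1 follows from a statement about TASEP without a wall.

**Theorem 2.** *As $n\to\infty$, uniformly over all functions $g:[t_*,e^n]\to(-\infty,\infty]$,*
$$\mathbb P\big(X\le g\text{ on }[t_*,e^n]\big)-\mathbb P\big(\mathcal A\circ\tau\le g\text{ on }[t_*,e^n]\big)\longrightarrow0 .$$

### 1.3 Limit laws

We now use the scaling of [FG]. Fix $\alpha\in(0,1)$ and $\xi\in(-\alpha,1-2\sqrt\alpha)$, and let $T=n/\alpha\to\infty$. The wall may depend on $T$. We have $\sigma(aT)=c_1(a)T^{1/3}$ and $\ell(aT)=c_2(a)T^{2/3}$, where
$$c_1(a)=(\sqrt a-\sqrt\alpha)^{2/3}a^{1/6}\alpha^{-1/6},\qquad c_2(a)=2(\sqrt a-\sqrt\alpha)^{1/3}a^{5/6}\alpha^{-1/3}.$$
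The gap between the wall and the critical curve of [FG] is
$$\Delta(t)=f(T-t)+\mu(t)-(\xi+\alpha)T .$$
In Theorems 3 and 4 we assume that, for some $\delta>0$,
$$f\big(T-(\alpha+\delta)T\big)\ge(\xi+\alpha+\delta)T,\tag{1.1}$$
and we write $I=[\alpha+\delta,1]$.

**Theorem 3 (Gumbel fluctuations).** *Suppose that $\Delta(aT)=T\varphi(a)+O(1)$ uniformly on $I$, where $\varphi:I\to[0,\infty]$ is fixed. Let $\alpha_1\in(\alpha+\delta,1)$ and $c_j=c_j(\alpha_1)$. Assume one of the following.*

*(a) Contact on an interval: $\varphi=0$ on $[\alpha_0,\alpha_1]\subset I$ with $\alpha_0<\alpha_1$, and $\varphi(a)\ge c(a-\alpha_1)^p$ for $a\ge\alpha_1$, with some $c,p>0$. Put*
$$\gamma=\frac13,\qquad\gamma'=2,\qquad A=\frac{c_1}{8\pi c_2\,c_1'(\alpha_1)}.$$

*(b) Degenerate contact: $\varphi(a)=(\kappa+o(1))|a-\alpha_1|^p$ near $\alpha_1$, with $\kappa>0$ and $p>2$, and $\varphi$ is bounded away from $0$ outside every neighbourhood of $\alpha_1$. Put*
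$$\gamma=\frac{p-2}{3p},\qquad\gamma'=\frac{p+1}{2p},\qquad A=\frac{\Gamma(1+1/p)}{2\pi c_2}\Big(\frac{c_1}{2\kappa}\Big)^{1/p}.$$

*Let $u_T\sim(\frac34\gamma\log T)^{2/3}$ be the solution of $AT^\gamma u^{-\gamma'}e^{-\frac43u^{3/2}}=1$. Then for all $z\in\mathbb R$,*
$$\mathbb P\Big(x^f_n(T)\ge\xi T-c_1T^{1/3}\Big(u_T+\frac z{2\sqrt{u_T}}\Big)\Big)\longrightarrow e^{-e^{-z}}.$$

For an example of (a), let $\sqrt{\alpha_1}=\sqrt\alpha+\sqrt{\xi+\alpha}$ and $\alpha<\alpha_0<\alpha_1$. Take $f(T-t)=((\xi+\alpha)T-\mu(t))_+$ for $t\ge\alpha_0T$, and $f(T-t)=\infty$ otherwise.

**Theorem 4 (product formula).** *Let $t_1<\dots<t_k$ depend on $T$, with $t_i/T\to\alpha_i\in(\alpha+\delta,1)$ and $(t_{i+1}-t_i)/T^{2/3}\to\infty$. Suppose that $(\Delta/\sigma)(t_i-\ell(t_i)\theta)\to g_i(\theta)$ locally uniformly, where the $g_i:\mathbb R\to\mathbb R$ are arbitrary. Suppose also that, for some $\kappa>(3/4)^{2/3}$ and $M\in\mathbb R$,*
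$$\frac{\Delta(t)}{\sigma(t)}\ge\kappa\Big[\log\big(1+T^{-2/3}\min_i|t-t_i|\big)\Big]^{2/3}-M\qquad(t/T\in I).\tag{1.2}$$
*Then for all $S\in\mathbb R$,*
$$\mathbb P\big(x_n^f(T)\ge\xi T-ST^{1/3}\big)\longrightarrow\prod_{i=1}^k\mathbb P\Big(\sup_{\mathbb R}(\mathcal A-g_i)\le S/c_1(\alpha_i)\Big).$$
*The constant $(3/4)^{2/3}$ is sharp. If, in place of (1.2), some $g_i$ satisfies $g_i(\theta)\le\kappa[\log(1+|\theta|)]^{2/3}+M$ with $0\le\kappa<(3/4)^{2/3}$, then the probability tends to $0$ for every $S$.*

Theorem 4 contains the main theorem of [FG]. Their Assumption 2.3(a) gives (1.1), and it gives (1.2) away from the times $t_i=\alpha_iT$. Near $t_i$, in their notation and with $t=t_i-\ell(t_i)\theta$,
$$\frac{\Delta(t)}{\sigma(t_i)}=g_T^i(\theta)-\theta^2+\frac{4t_i}{(\sqrt t+\sqrt{t_i})^2}\,\theta^2 .$$
Their Assumption 2.3(b) makes this converge locally uniformly to $g_i$. It also makes it at least $\theta^2/6-M$, because $t\le 2t_i$ in their windows.

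The results transfer to other initial conditions. By the identity in [G, Theorem 2.1], replacing the step by another initial condition on $\mathbb Z_{\le0}$ changes $\mathbb P(x_n^f(T)>s)$ by at most $\mathbb P(\tilde x_n(T)\le s)$, where $\tilde x$ is the corresponding process without a wall. So Theorems 3 and 4 hold whenever $\tilde x_n(T)/T$ converges in probability to a constant larger than $\xi$.

Along the way we prove the Airy₂ counterpart of the Gumbel law of [CP]; see (8.1).

**Method.** Weak convergence on compact sets is not enough here, since a diverging number of windows can contribute, each through a rare event. We compare each window with the Airy₂ process with a small *relative* error, uniformly in the barrier (Section 4). We then prove a covariance bound that keeps track of the rarity of both events (Section 6). Writing determinants through hitting times follows [CQR, MQR]. The use of association and Newman's inequality [N] for Airy extremes follows [P, CP].

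## 2. Preliminaries

Besides textbook facts, we use the following results.

**(Q1)** The process $Y$ has the law of the lowest of $n$ rate-one Poisson walks started from $0,\dots,n-1$ and conditioned never to collide. The conditioning is the Doob transform, by the Vandermonde determinant, of the walks killed at collision [OY, KOR, BF].

**(Q2)** For $s=4n$, the process $\theta\mapsto X(s+\ell(s)\theta)$ converges in law to $\mathcal A$, locally uniformly. This is [BBF, Corollary 4.1] and [FG, Lemma 2.2], after adding back the parabola and reversing time.

**(Q3)** The process $\mathcal A$ is continuous, stationary and invariant under time reversal [PS]. Its marginal $F_2$ is continuous, and $1-F_2(u)\asymp u^{-3/2}e^{-\frac43u^{3/2}}$ for $u\geq1$ [TW].

**(Q4)** A rate-one Poisson process $\Pi$ and a standard Brownian motion $B$ can be coupled so that $\mathbb P(\sup_{t\le N}|\Pi(t)-t-B(t)|>C\log N+x)\le Ce^{-cx}$ for $N\ge2$ and $x\ge0$ [EK, Chapter 7, Section 5].

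The next lemma is [BBF, Proposition 3.1] for integer thresholds.

**Lemma 2.1.** *For integers $m\ge1$,* $\ \mathbb P(Y^f(T)\ge m)=\mathbb P\big(Y(t)\ge m-f(T-t)\text{ for all }t\in[0,T]\big)$.

*Proof.* Without a wall, the time of the $k$-th jump of particle $i$ satisfies
$$G(k,i)=\max\{G(k-1,i),G(k,i-1)\}+\omega_{k,i},$$
with i.i.d. exponential weights and zero boundary values. The wall replaces $G(j,0)$ by $w_j=\inf\{t:f(t)\ge j\}$. The $m$-th jump of particle $n$ then occurs at time $\max_{j\le m}(w_j+L_j)$, where $L_j$ is the last passage time from $(j,1)$ to $(m,n)$.

Rotating the rectangle shows that $(L_j)_j$ has the law of $(G(m+1-j,n))_j$. The event that $G(m+1-j,n)\le T-w_j$ for all $j\le m$ is the event in the statement. ∎

If $m\le f(T-t_*)$, the constraints with $t<t_*$ are void. **Hence Theorem 2 implies Theorem 1.**

**Lemma 2.2.** *Let $V=X$ or $V=\mathcal A\circ\tau$. Let $E_i$ be finitely many events, each stating that $V$ exceeds a given barrier somewhere on a finite set. For any partition of the indices into groups $B$,*
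$$0\le\mathbb P\Big(\bigcap_iE_i^c\Big)-\prod_B\mathbb P\Big(\bigcap_{i\in B}E_i^c\Big)\le\sum_{\substack{i<j\text{ in}\\ \text{different groups}}}\operatorname{Cov}(1_{E_i},1_{E_j}).\tag{2.1}$$

*Proof.* The process $X$ is increasing in the weights, so the indicators are associated by Harris's inequality. By (Q2) and (Q3) the same holds for $\mathcal A$.

For a set of indices, let $U$ be the maximum and $S$ the sum of the corresponding indicators. Both $U$ and $S-U$ are increasing functions of the indicators. For two such sets we therefore have $0\le\operatorname{Cov}(U,U')\le\operatorname{Cov}(S,S')$. Now split off the groups one at a time. ∎

**Scales.** Put $\eta=(nv^2)^{-1/3}$ and $\epsilon=v\rho\eta$. The small parameter of the proof is $\eta$. It decreases in $t$, and $\eta(t_*)\to0$. Direct computation gives
$$\sigma=\frac v\epsilon=\frac1{\rho\eta},\quad t\eta\epsilon^2=1,\quad\epsilon\ell=2\sigma,\quad\mu=\frac1{\rho^2\eta^3},\quad\frac{d\mu}{dt}=v,\quad\frac{dv}{d\tau}=\epsilon .\tag{2.2}$$
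In particular $v,\rho,\eta,\epsilon,\sigma,\ell$ all have logarithmic derivative $O(\eta)$ with respect to $\tau$.

**Blocks.** A *block* of length $R\ge1$ consists of a starting time $s>n$, a non-empty finite set $\Theta\subset[0,R]$, and a function $g:\Theta\to\mathbb R$. Its *level* is $u=\min g$. Define $t_\theta$ by $\tau(t_\theta)=\tau(s)+\theta$, put $b_\theta=\mu(t_\theta)-\sigma(t_\theta)g(\theta)$, and set
$$E=\{\exists\theta\in\Theta:X(t_\theta)>g(\theta)\}=\{\exists\theta\in\Theta:Y(t_\theta)<b_\theta\},$$
$$E^{\mathcal A}=\{\exists\theta\in\Theta:\mathcal A(\tau(t_\theta))>g(\theta)\}.$$
When we discuss a block, scales without an argument are evaluated at $s$. By (2.2), for fixed $R$ and small $\eta$,
$$\begin{gathered}v(t_\theta)=v+\epsilon\theta(1+O(\eta)),\qquad t_\theta-s=\ell\theta(1+O(\eta)),\qquad\sigma(t_\theta)=\sigma(1+O(\eta)),\\ \mu(t_\theta)=\mu+v\cdot(t_\theta-s)+\sigma\cdot(\theta^2+O(\eta)).\end{gathered}\tag{2.3}$$

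## 3. Determinantal formulas

For a bounded kernel $k$ and a finite complex measure $\pi$, let
$$\operatorname{Det}(k,\pi)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int\det[k(\omega_p,\omega_q)]_{p,q\le j}\,d\pi^{\otimes j}.$$
Suppose that $|k|,|k'|\le1$ and that $\pi,\pi'$ have total variation at most $m\le m_0$. Hadamard's inequality gives, with $C=C(m_0)$,
$$\begin{aligned}|\operatorname{Det}(k,\pi)-\operatorname{Det}(k',\pi')|&\le C\big(\|\pi-\pi'\|+m\|k-k'\|_\infty\big),\\ \Big|1-\operatorname{Det}(k,\pi)-\int k(\omega,\omega)\,d\pi\Big|&\le Cm^2.\end{aligned}\tag{3.1}$$

Let $N_t$ be a rate-one Poisson walk and put $\psi_z(t,x)=z^xe^{-t(z-1)}(1-z)^{-n}$. For $0\le j<n$ define
$$\Psi_j(t,x)=[(z-1)^j]\ z^xe^{-t(z-1)},\qquad\Phi_j(t,x)=[w^x]\ (w-1)^je^{t(w-1)},$$
where brackets extract Taylor coefficients. Then $\psi_z(t,N_t)$ and $\Psi_j(t,N_t)$ are martingales. The function $\Phi_j$ solves the forward equation of $N$ and vanishes for $x<0$. Moreover $\sum_x\Phi_i(0,x)\Psi_j(0,x)=\delta_{ij}$.

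Given a block, let $\varsigma$ be the first $t_\theta$, $\theta\in\Theta$, with $N_{t_\theta}<b_\theta$. Put
$$\nu(x,t,y)=\mathbb P(\varsigma=t,\ N_t=y\mid N_s=x),\qquad H(w,z)=\sum_{x\in\mathbb Z}\sum_{t,y}\nu(x,t,y)\frac{\psi_z(t,y)}{\psi_w(s,x)}.$$
The series converges absolutely for $0<|w|<|z|$, $z\neq1$. Let $\Omega$ be the *finite* set of triples $\omega=(x,t,y)$ with $x\ge0$ and $\nu(\omega)>0$.

For $r,r'\in(0,1)$ let $\Gamma=\{|1-z|=1-r\}$ and $\Gamma'=\{|w|=r'\}$. Unless stated otherwise, they are oriented upwards at $r$ and $r'$.

**Lemma 3.1.** *(a) If $r'<r$, then $\mathbb P(E^c)=\operatorname{Det}(k,\pi)$ on $\Gamma'\times\Gamma$, where*
$$k\big((w,z),(w',z')\big)=\frac1{z-w'},\qquad d\pi=\frac{H(w,z)\,dw\,dz}{(2\pi i)^2w}.$$

*(b) Take two blocks, the first ending before the second starts. For $\omega=(x,t,y)\in\Omega_i$ and $\omega'=(x',t',y')\in\Omega_j$ put*
$$K(\omega,\omega')=\sum_{q<n}\Psi_q(t,y)\Phi_q(s_j,x')-1_{i<j}\,\mathbb P(N_{s_j}=x'\mid N_t=y).$$
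*Then $\mathbb P(E_1^c\cap E_2^c)=\operatorname{Det}(K,\nu)$ on $\Omega_1\sqcup\Omega_2$. The restriction to $\Omega_i$ gives $\mathbb P(E_i^c)$.*

*Proof.* Consider a barrier at finitely many times, all before some $\bar t$. The lowest walk in (Q1) respects the barrier if and only if all the walks do.

The function $\Psi_q(\bar t,\cdot)$ is a polynomial of degree $q$ with leading coefficient $1/q!$. So the Vandermonde determinant of $(y_j)$, divided by that of $(0,\dots,n-1)$, equals $\det[\Psi_q(\bar t,y_j)]$. By the Karlin–McGregor and Cauchy–Binet formulas, the probability of respecting the barrier is
$$\det\big[\mathbb E_x(\Psi_q(\bar t,N_{\bar t});\text{ no hit})\big]_{0\le x,q<n}.$$
Multiply by the unitriangular matrix $[\Phi_p(0,x)]$. The probability becomes $\det(I-\mathsf M)$, where
$$\mathsf M_{pq}=\sum_x\Phi_p(0,x)\,\mathbb E_x(\Psi_q(\bar t,N_{\bar t});\text{ hit}).$$

For one block, optional stopping gives $\mathsf M=\Phi\Psi$, with $\Phi_{p\omega}=\Phi_p(s,x)\nu(\omega)$ and $\Psi_{\omega q}=\Psi_q(t,y)$. For two blocks, inclusion–exclusion and the Markov property give $\mathsf M=\Phi(I-Q)\Psi$, with $Q_{\omega\omega'}=1_{i<j}\mathbb P(N_{s_j}=x'\mid N_t=y)\nu(\omega')$. Since $Q^2=0$, we get $\det(I-\mathsf M)=\det(I+Q-\Psi\Phi)$. This proves (b).

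For (a), Cauchy's formula with counterclockwise contours gives
$$\mathsf M_{pq}=\oint\!\!\oint\frac{(w-1)^p}{(z-1)^{q+1}}\,\frac{(1-z)^n}{(1-w)^n}\,\frac{H(w,z)\,dw\,dz}{(2\pi i)^2w}.$$
This is an integral of rank-one matrices. Hence $\det(I-\mathsf M)$ is the Fredholm series with kernel
$$\sum_{q<n}\frac{(w'-1)^q}{(z-1)^{q+1}}=\frac1{w'-z}\Big[\frac{(1-w')^n}{(1-z)^n}-1\Big].\tag{3.2}$$
The function $(1-z)^nH(w,z)/(w'-z)$ is analytic in $z$ inside $\Gamma$. So the term $-1$ can be dropped, row by row. The $n$-th powers then cancel. Reversing the orientation of $\Gamma$ gives (a). ∎

## 4. One block

Fix $R,L\ge1$ and write $\Lambda=\log(1/\eta)$. A block is *admissible* if $-L\le u\le\Lambda^{4/5}$. In this section blocks are admissible and $\eta\le\eta_0(R,L)$. Constants depend only on $R$ and $L$ unless stated otherwise.

For $a,a'\in[8(R+1),\Lambda]$, take the contours with
$$r=v+a\epsilon,\qquad r'=v-a'\epsilon .$$
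The ratios $r/v$, $r'/v$, $(1-r)/\rho$ and $(1-r')/\rho$ are all $1+O(\eta\Lambda)$.

**Lemma 4.1.** *Let $z\in\Gamma$ and $w\in\Gamma'$. If $\nu(x,t,y)>0$ and $x'\in\mathbb Z$, then*
$$|\psi_z(t,y)|\le\psi_r(t,y)\,e^{-|z-r|^2/\epsilon^2},\qquad|\psi_w(s,x')|^{-1}\le\psi_{r'}(s,x')^{-1}e^{-|w-r'|^2/\epsilon^2}.$$

*Proof.* With $p=|z-r|$ and $p'=|w-r'|$ we have
$$\begin{aligned}|z|^2&=r^2+\frac{p^2}{1-r},&\operatorname{Re}z&=r+\frac{p^2}{2(1-r)},\\ |1-w|^2&=(1-r')^2+\frac{p'^2}{r'},&\operatorname{Re}w&=r'-\frac{p'^2}{2r'}.\end{aligned}\tag{4.1}$$
Using $\log(1+x)\le x$, we obtain
$$\log\frac{|\psi_z(t,y)|}{\psi_r(t,y)}\le-\frac{p^2}{2(1-r)}\Big(t-\frac{y_+}{r^2}\Big),\qquad\log\frac{\psi_{r'}(s,x')}{|\psi_w(s,x')|}\le-\frac{p'^2}{2r'}\Big(s-\frac n{(1-r')^2}\Big).$$
By (2.2) and (2.3), $y_+\le\mu(t)+L\sigma(t)\le t(v+(R+1)\epsilon)^2$. So the first bracket is at least $t(a-R-1)\epsilon/r\ge2s\rho\eta$. The second bracket equals $s(1-(1+a'v\eta)^{-2})\ge2sv\eta$. Finally use $1-r\le\rho$, $r'\le v$ and $s\eta=\epsilon^{-2}$. ∎

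For a path $\beta$ on $[0,R]$, with supremum norm $\|\beta\|$, define
$$M[\beta]=\sup_{\theta\in\Theta}\big(\beta(\theta)+\theta^2-g(\theta)\big),\qquad\Xi[\beta]=\frac{Z^3-W^3}3-RZ^2-Z\beta(R)+(Z-W)M[\beta].$$
We have $|M[\beta]+u|\le\|\beta\|+R^2$. So for $Z=a+iq$ and $W=-a'+iq'$,
$$\operatorname{Re}\Xi[\beta]\le\frac{a^3+a'^3}3-(a+a')u+2(a+a')(\|\beta\|+R^2)-q^2-q'^2.\tag{4.2}$$

From now on $\beta$ is a Brownian motion with variance $2\theta$ at time $\theta$. Let $\mathcal D_a(g)$ be the series $\operatorname{Det}$ with kernel $1/(Z-W')$ and measure
$$d\pi_g=\frac{\mathbb E\,e^{\Xi[\beta]}}{Z-W}\,\frac{dW\,dZ}{(2\pi i)^2}$$
on the upward lines $\operatorname{Re}W=-a$, $\operatorname{Re}Z=a$.

**Proposition 4.2.** *Put $h=\epsilon H/w$. There is a constant $C_*$ such that the following hold, with*
$$\mathfrak m=\exp\Big(\frac{a^3+a'^3}3-(a+a')u+C_*(a^2+a'^2)\Big).$$

*(i) $0\le h(r',r)\le C\mathfrak m$. If $a=a'$, then also $\|\pi_g\|\le C\mathfrak m$.*

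*(ii) $\mathbb P(\mathcal A\le g\text{ on }\Theta)=\mathcal D_a(g)$ for every $g:\Theta\to\mathbb R$ and every $a\ge8(R+1)$.*

*(iii) $|\mathbb P(E)-\mathbb P(E^{\mathcal A})|\le\eta^{1/6}\,\mathbb P(E^{\mathcal A})$ for every admissible block.*

*Proof.* **Step 1: a formula for $h$.** Write $N_t=x+\Pi(t-s)$. The walk hits the barrier if and only if
$$x\le J:=\max_{\theta\in\Theta}\big(\lceil b_\theta\rceil-1-\Pi(t_\theta-s)\big).$$
In $H$, use the martingale property to replace $\psi_z(\varsigma,N_\varsigma)$ by $\psi_z(t_R,N_{t_R})$. Then sum the geometric series over $x\le J$, and change the rate of $\Pi$ from $1$ to $v$. This gives
$$H(w,z)=\frac z{z-w}\,\frac{\psi_z(s,0)}{\psi_w(s,0)}\,\mathbb E\Big[(z/v)^{\Pi(t_R-s)}e^{-(t_R-s)(z-v)}(z/w)^J\Big],$$
where $\Pi$ now has rate $v$. Put $z=v+\epsilon Z$ and $w=v+\epsilon W$ with $|Z|,|W|\le3\Lambda$. Define
$$\beta_n(\theta)=\frac{v\cdot(t_\theta-s)-\Pi(t_\theta-s)}\sigma,\qquad M_n=\frac{J-\mu}\sigma,\qquad\hat Z=\sigma\log(1+Z/\sigma),$$
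and $\hat W$ likewise. Then $h=\dfrac{z}{w(Z-W)}\,\mathbb E\,e^{\Xi_n}$, where
$$\Xi_n=F(Z)-F(W)+\epsilon(t_R-s)(\hat Z-Z)-\hat Z\beta_n(R)+(\hat Z-\hat W)M_n,$$
$$F(Z)=\mu\log(1+\rho\eta Z)-s\epsilon Z-n\log(1-v\eta Z).$$

**Step 2: expansion.** We have $\mu=\rho^{-2}\eta^{-3}$, $n=v^{-2}\eta^{-3}$ and $s\epsilon=(v\rho\eta^2)^{-1}$. So the linear and quadratic terms of $F$ vanish, and $F(Z)=Z^3/3+O(\eta\Lambda^4)$. Since $\sigma\ge1/\eta$, we also have $\hat Z=Z+O(\eta\Lambda^2)$ and $\epsilon(t_R-s)(\hat Z-Z)=-RZ^2+O(\eta\Lambda^3)$. By (2.3),
$$M_n=\max_{\theta\in\Theta}\big(\beta_n(\theta)+\theta^2-(1+O(\eta))g(\theta)\big)+O(\eta).$$
Only points with $|g(\theta)|\le C(\Lambda+\|\beta_n\|)$ can attain this maximum or the one defining $M[\beta_n]$. Therefore
$$\Xi_n=\Xi[\beta_n]+O\big(\eta\Lambda^4(1+\|\beta_n\|)\big).\tag{4.3}$$
This error bound does not depend on the shape of $g$.

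We have $v\cdot(t_\theta-s)=2\sigma^2\theta(1+O(\eta))$. Doob's inequality gives $\mathbb Ee^{\lambda\|\beta_n\|}\le Ce^{C\lambda^2}$ for $0\le\lambda\le\sigma$. The same bound holds for $\beta$ and all $\lambda\ge0$. By (4.2) we can thus choose $C_*$ so that, at $Z=a+iq$ and $W=-a'+iq'$,
$$\big\|e^{\operatorname{Re}\Xi[\beta_n]+\|\beta_n\|}\big\|_{L^2}+\big\|e^{\operatorname{Re}\Xi[\beta]}\big\|_{L^2}\le C\mathfrak m\,e^{-q^2-q'^2}.\tag{4.4}$$
Together with (4.3) this proves (i).

**Step 3: comparison.** Let $a=a'$ and $\mathfrak m\le m_0$. We claim that
$$|\mathbb P(E^c)-\mathcal D_a(g)|\le C(m_0)\,\eta^{1/5}\,\mathfrak m.\tag{4.5}$$
In the variables $(W,Z)$, Lemma 3.1(a) has kernel $1/(Z-W')$, of modulus at most one, and measure $h\,dW\,dZ/(2\pi i)^2$. The rescaled circles have radii at least $1/(2\eta)$. Parametrize them by arc lengths $q',q$ measured from $-a$ and $a$. Parametrize the lines by $-a+iq'$ and $a+iq$.

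By Lemma 4.1, part (i) and (4.4), both measures have densities at most $C\mathfrak me^{-c(q^2+q'^2)}$. Restricting them to $|q|,|q'|\le\Lambda$ therefore costs $O(\eta\mathfrak m)$ in total variation. On this square, the two parametrizations, their derivatives and the two kernels differ by $O(\eta\Lambda^2)$. Also $z/w=1+O(\eta\Lambda)$.

By (Q4) and the Brownian modulus of continuity, we can couple $\beta_n$ and $\beta$ so that $\|\beta_n-\beta\|$ has $L^2$ norm $O(\eta^{1/4})$. By (4.3), $\Xi_n$ on the circles and $\Xi[\beta]$ on the lines then differ by at most
$$C\Lambda^4\big(\eta+\eta\|\beta_n\|+\|\beta_n-\beta\|\big).$$
By (4.3) and (4.4), both exponentials have $L^2$ norm $O(\mathfrak m)$. Apply $|e^x-e^y|\le|x-y|(|e^x|+|e^y|)$ and the Cauchy–Schwarz inequality. The densities on the square differ by $O(\Lambda^4\eta^{1/4}\mathfrak m)$, and (3.1) gives (4.5).

**Step 4: conclusion.** Fix $g$ and $a$, take $s=4n$, and let $n\to\infty$ in (4.5). By (Q2), (Q3) and (2.3), this gives (ii).

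For (iii), take $a=8(R+1)+\sqrt{u_+}$. Then
$$\mathfrak m\le C\exp\big(-\tfrac43u_+^{3/2}+Cu_+\big).\tag{4.6}$$
In particular $\mathfrak m$ is bounded. By (Q3),
$$\mathfrak m\le Ce^{C\Lambda^{4/5}}(1-F_2(u))\le Ce^{C\Lambda^{4/5}}\,\mathbb P(E^{\mathcal A}).$$
Since $e^{C\Lambda^{4/5}}=\eta^{-o(1)}$, (4.5) gives (iii). ∎

**Remark 4.3.** Formula (ii) extends to any non-empty $\Theta\subset[0,R]$ and any $g$ that is bounded below. To see this, take increasing finite subsets over which the graph of $g$ becomes dense, and use (4.2), dominated convergence and (3.1).

Replacing $g$ by $g+c$ multiplies $\pi_g$ by $e^{-c(Z-W)}$. Hence $c\mapsto\mathbb P(\mathcal A\le g+c\text{ on }\Theta)$ is continuous.

## 5. The tail of the Airy₂ maximum

**Proposition 5.1.** *For fixed $R\ge1$, as $u\to\infty$,*
$$\mathbb P\Big(\max_{[0,R]}\mathcal A>u\Big)\sim R\operatorname{Ai}(u)^2\sim\frac R{4\pi\sqrt u}\,e^{-\frac43u^{3/2}}.$$

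*Proof.* Use Remark 4.3 with $g\equiv u$ and $a=8(R+1)+\sqrt u$. By (3.1) and (4.6), the probability equals $\int(Z-W)^{-1}d\pi_g+o(\operatorname{Ai}(u)^2)$.

With $M_0=\max_{[0,R]}(\beta(\theta)+\theta^2)$ we have
$$\frac{e^{(Z-W)(M_0-u)}}{(Z-W)^2}=\int_u^\infty dy\int_{\mathbb R}dx\ 1_{\{x+M_0\ge y\}}\,e^{-(Z-W)x}.$$
By Fubini's theorem, the main term is $\int_u^\infty\mathcal J(y)\,dy$, where
$$\mathcal J(y)=\int\operatorname{Ai}(x)\,\mathbb E\big[\operatorname{Ai}_R(x+\beta(R));\,x+M_0\ge y\big]dx,$$
$$\operatorname{Ai}_\theta(x)=\frac1{2\pi i}\int_{\operatorname{Re}Z=a}e^{Z^3/3-\theta Z^2-xZ}dZ=e^{-\frac23\theta^3-\theta x}\operatorname{Ai}(x+\theta^2).$$

The process $\operatorname{Ai}_\theta(x+\beta(\theta))$ is a martingale. Stop it at the first time $\varsigma$ at which $B(\theta)=x+\beta(\theta)+\theta^2\ge y$. Then remove the drift using the Cameron–Martin density $\exp(\theta B(\theta)-\int_0^\theta B-\theta^3/3)$. With $B$ now driftless,
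$$\mathcal J(y)=\int_y^\infty\operatorname{Ai}(x)^2dx+\operatorname{Ai}(y)\int_0^\infty\operatorname{Ai}(y-r)\,\mathbb E_{y-r}\big[e^{-\int_0^\varsigma B};\,\varsigma\le R\big]dr.\tag{5.1}$$

The time $\varsigma$ has density $r(4\pi\theta^3)^{-1/2}e^{-r^2/4\theta}$. Given $\varsigma=\theta$, the process $y-B$ is a three-dimensional Bessel bridge $|r(1-t/\theta)e_1+\mathbf b(t)|$, where $\mathbf b$ is a Brownian bridge in $\mathbb R^3$ with variance parameter $2$. Its integral minus $r\theta/2$ is bounded in modulus by $\int|\mathbf b|$. As $r\to\infty$, this difference converges to $\int\mathbf b_1$, a centred Gaussian variable of variance $\theta^3/6$. Hence
$$\mathbb E_{y-r}\big[e^{-\int_0^\varsigma B}\mid\varsigma=\theta\big]=e^{-y\theta+r\theta/2+\theta^3/12}\,\Upsilon(r,\theta),$$
where $0\le\Upsilon\le C$ and $\Upsilon(r,\theta)\to1$ as $r\to\infty$.

For $c>0$ put
$$\chi(c,x)=2\sqrt{\pi c}\,e^{cx-c^3/3}\operatorname{Ai}(x)=\sqrt{c/\pi}\int_{\mathbb R}e^{-cq^2+i(c^2-x)q-iq^3/3}dq .$$
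Then $|\chi|\le1$, and $\chi(c,c^2+x)\to1$ as $c\to\infty$ for fixed $x$. Take $c=\sqrt y-\theta$ and complete the square in $r$. The $r$-integral in (5.1) becomes
$$\int_0^R\frac{e^{-\frac23y^{3/2}}}{2\sqrt{\pi c}}\ \mathbb E\Big[\frac{r_+}\theta\,\Upsilon(r_+,\theta)\,\chi\big(c,c^2-\sqrt{2\theta}\,\mathsf N\big)\Big]d\theta,\qquad r=2\theta\sqrt y-\theta^2+\sqrt{2\theta}\,\mathsf N,$$
where $\mathsf N$ is standard normal. We have $r_+/(2\theta\sqrt y)\le1+|\mathsf N|/\sqrt\theta$. By dominated convergence, the integral is asymptotic to $2R\sqrt y\operatorname{Ai}(y)$.

The first term of (5.1) is $O(y^{-1/2}\operatorname{Ai}(y)^2)$. So $\mathcal J(y)\sim2R\sqrt y\operatorname{Ai}(y)^2$. Integrating over $y\ge u$ finishes the proof. ∎

## 6. Two blocks

**Proposition 6.1.** *Fix $L$. Take two admissible blocks of length one, with $d=\tau(s_2)-\tau(s_1)\ge0$ and $\eta(s_1)\le\eta_0(L)$. With $p_i=\mathbb P(E_i^{\mathcal A})$,*
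$$|\operatorname{Cov}(1_{E_1},1_{E_2})|\le C_L\,\frac{\sqrt{p_1p_2}}{(1+d)^2}.$$
*The same bound holds for $E_1^{\mathcal A},E_2^{\mathcal A}$ whenever both levels are at least $-L$.*

*Proof.* The second statement follows from the first by (Q2). Let $a_0=\max(16,C_*+1)$. For $d\le8a_0$, use the Cauchy–Schwarz inequality and Proposition 4.2(iii). So assume $d>8a_0$. Subscripts refer to the blocks.

**Step 1: geometry.** Let $\lambda=\log\frac{v_2\rho_1}{v_1\rho_2}$. Since $\frac d{d\tau}\log(v/\rho)=\eta$, we have $\lambda\ge\eta_2d$. Also $\eta_1/\eta_2=(v_2/v_1)^{2/3}\le e^{2\lambda/3}$. Hence
$$\frac{\epsilon_1\epsilon_2}{(v_2-v_1)^2}=\frac{\eta_1\eta_2}{4\sinh^2(\lambda/2)}\le\frac{\lambda^2e^{2\lambda/3}}{4d^2\sinh^2(\lambda/2)}\le\frac C{d^2}.\tag{6.1}$$
Choose the contours $r_i=v_i+a_i\epsilon_i$ and $r_i'=v_i-a_i'\epsilon_i$ with
$$a_1=a_2'=a_0,\qquad a_1'=a_0+\sqrt{(u_1)_+},\qquad a_2=a_0+\sqrt{(u_2)_+}.$$
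Integrate $dv/d\tau=\epsilon$ over the first, or the last, $8a_0$ units of $\tau$. This gives $v_2-v_1\ge4a_0\max(\epsilon_1,\epsilon_2)$. Therefore
$$r_2'-r_1\ge\tfrac12(v_2-v_1),\qquad r_2-r_1'\ge v_2-v_1,\qquad r_i-r_i'\ge\epsilon_i.\tag{6.2}$$
For $u_i\ge0$ we have $\log\mathfrak m_i=-\frac23u_i^{3/2}-(a_0-C_*)u_i+O(1+\sqrt{u_i})$. For $-L\le u_i\le0$, $\mathfrak m_i$ is bounded. So by (Q3),
$$\mathfrak m_i\le C\sqrt{1-F_2(u_i)}\le C\sqrt{p_i}.\tag{6.3}$$

**Step 2: the kernel.** For $\omega=(x,t,y)\in\Omega_i$ and $\omega'=(x',t',y')\in\Omega_j$ we claim
$$|K(\omega,\omega')|\le\frac{C\epsilon_i\epsilon_j}{r_j'\,|r_i-r_j'|}\,\frac{\psi_{r_i}(t,y)}{\psi_{r_j'}(s_j,x')}.\tag{6.4}$$
Write $r=r_i$ and $r'=r_j'$, and orient $\Gamma,\Gamma'$ counterclockwise. By (3.2),
$$\sum_{q<n}\Psi_q(t,y)\Phi_q(s_j,x')=\frac1{2\pi i}\oint_{\Gamma'}\frac{dw}{w\,\psi_w(s_j,x')}\operatorname*{Res}_{z=1}\frac{\psi_z(t,y)}{w-z}.$$
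If $i\ge j$, then $r'<r$. The residue is then an integral over $\Gamma$, on which $|w-z|\ge r-r'$. Lemma 4.1 gives (6.4).

Now let $i=1$, $j=2$ and $D=r'-r>0$. The circles cross at two points $\zeta,\bar\zeta$. For $w$ inside $\Gamma$, the residue equals $\frac1{2\pi i}\oint_\Gamma$ plus $\psi_w(t,y)$. The transition probability in $K$ is $\frac1{2\pi i}\oint_{\Gamma'}\frac{\psi_w(t,y)}{\psi_w(s_2,x')}\frac{dw}w$. Therefore
$$K=\frac1{(2\pi i)^2}\oint_{\Gamma'}\oint_\Gamma\frac{\psi_z(t,y)}{\psi_w(s_2,x')}\frac{dz\,dw}{w(w-z)}-\frac1{2\pi i}\int_{\Gamma'\text{ outside }\Gamma}\frac{\psi_w(t,y)}{\psi_w(s_2,x')}\frac{dw}w.\tag{6.5}$$
Put $p_0=|\zeta-r|$ and $p_0'=|\zeta-r'|$. By (4.1),
$$p_0^2=(1-r)D(r+r')\le2(1-r)^2,\qquad p_0'^2=r'D(2-r-r')\le2r'^2,$$
and so $p_0p_0'\ge Dr'(1-r)$.

*The double integral.* By (4.1), $|z|$ is a convex function of $p=|z-r|$. It equals $r$ at $p=0$ and $r'$ at $p=p_0$. So $|w-z|\ge\big||z|-r'\big|\ge D|1-p/p_0|$. Using $|1-w|$ in the same way gives $|w-z|\ge D|1-p'/p_0'|$, where $p'=|w-r'|$. We bound $|w-z|$ below by the geometric mean of these two quantities.

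Since $p_0\le\sqrt2(1-r)$, the Jacobian $|dz|/dp$ is bounded on $\{p\le1.2\,p_0\}$. Outside that set, $|1-p/p_0|^{-1/2}$ is bounded. Hence
$$\int_\Gamma\frac{e^{-p^2/\epsilon_1^2}\,|dz|}{|1-p/p_0|^{1/2}}\le C\epsilon_1+Cp_0e^{-p_0^2/4\epsilon_1^2}\le C\epsilon_1.$$
The corresponding integral over $\Gamma'$ is at most $C\epsilon_2$. By Lemma 4.1, the first term of (6.5) satisfies (6.4).

*The arc.* Write $w=r'e^{i\vartheta}$ with $\vartheta_0\le|\vartheta|\le\pi$, where $\vartheta_0=|\arg\zeta|$. The modulus of $\psi_w(t,y)/\psi_w(s_2,x')$ is its value at $\zeta$ times $e^{-(s_2-t)r'(\cos\vartheta_0-\cos\vartheta)}$. We have
$$\cos\vartheta_0-\cos\vartheta\ge1-\cos(|\vartheta|-\vartheta_0),\qquad(s_2-t)r'\ge\ell_1v_1/2=\sigma_1^2\ge\rho_1^{-2}.$$
So the arc integral is at most $C\rho_1$ times the value at $\zeta$. By Lemma 4.1 and $e^{-x^2}\le1/x$, it is at most
$$\frac{C\rho_1\epsilon_1\epsilon_2}{p_0p_0'}\,\frac{\psi_r(t,y)}{\psi_{r'}(s_2,x')}.$$
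Since $p_0p_0'\ge Dr'\rho_1/2$, this completes the proof of (6.4).

**Step 3: the covariance.** Define
$$k(\omega,\omega')=K(\omega,\omega')\frac{r_j'\,\psi_{r_j'}(s_j,x')}{\sqrt{\epsilon_i\epsilon_j}\,\psi_{r_i}(t,y)},\qquad\pi(\omega)=\nu(\omega)\frac{\epsilon_i\,\psi_{r_i}(t,y)}{r_i'\,\psi_{r_i'}(s_i,x)}.$$
This is a conjugation, so $\operatorname{Det}(k,\pi)=\operatorname{Det}(K,\nu)$. By (6.1), (6.2) and (6.4), $|k|\le C$ if $i=j$ and $|k|\le C/d$ if $i\ne j$. By Proposition 4.2(i) and (6.3), $\pi(\Omega_i)\le C\sqrt{p_i}$.

Let $k_\lambda$ be $k$ with the entries $i\ne j$ multiplied by $\lambda\in\mathbb C$. By Lemma 3.1(b), the covariance equals $\operatorname{Det}(k_1,\pi)-\operatorname{Det}(k_0,\pi)$.

A principal minor of $k_\lambda$ of size $l$ is an even polynomial in $\lambda$. It is bounded by $(C\sqrt l)^l$ on $|\lambda|\le d$. By the Schwarz lemma, its values at $1$ and $0$ differ by at most $2d^{-2}(C\sqrt l)^l$. They are equal unless both blocks occur in the minor. Summing the series gives the bound $Cd^{-2}\pi(\Omega_1)\pi(\Omega_2)$. ∎

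By approximation with finite sets, (2.1) and the Airy case of Proposition 6.1 hold for $\mathcal A$ with barriers $g\ge-L$ on arbitrary subsets of the blocks.

## 7. Proof of Theorem 2

**Lemma 7.1.** *Let $E_i$, $i\in\mathbb Z$, be events satisfying (2.1), with all but finitely many empty. Suppose that*
$$\mathbb P(E_i)\ge p_i/2,\qquad\operatorname{Cov}(1_{E_i},1_{E_j})\le C_0\frac{\sqrt{p_ip_j}}{(1+|i-j|)^2},$$
*where $p_i\ge0$. Put $\Sigma=\sum p_i$. Then, with $C=C(C_0)$:*

*(a) $\mathbb P(\bigcap E_i^c)\le C/\Sigma$.*

*(b) For each integer $R\ge2$ there is a partition of $\mathbb Z$ into intervals $B$ of $R$ integers, depending only on $(p_i)$ and $R$, such that*
$$\Big|\mathbb P\Big(\bigcap_iE_i^c\Big)-\prod_B\mathbb P\Big(\bigcap_{i\in B}E_i^c\Big)\Big|\le C\,\Sigma\,\frac{\log R}R.$$

*Proof.* We have $\sum_i\sqrt{p_ip_{i+k}}\le\Sigma$ for every $k$. So $\sum1_{E_i}$ has variance at most $C\Sigma$ and mean at least $\Sigma/2$. Chebyshev's inequality gives (a).

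For (b), choose the offset of the partition uniformly at random. A pair at distance $k$ is separated with probability $\min(1,k/R)$. So the sum of $\sqrt{p_ip_j}(1+|i-j|)^{-2}$ over separated pairs has mean at most $C\Sigma\log R/R$. Take the best offset and apply (2.1). ∎

*Proof of Theorem 2.* **Reduction to finite sets.** Let $b=\mu-\sigma g$. Choose a countable set of times with two properties:

- the graph of $g$ over it is dense in the finite part of the graph of $g$;
- for every integer $k$, it contains a coinitial subset of $\{b>k\}$.

The process $\mathcal A$ is continuous, and $Y$ is non-decreasing and integer-valued. So this set determines both events. By monotone convergence, we may assume that $g$ is finite at only finitely many times.

Cut time into blocks of length one starting at $s_i$, where $\tau(s_i)=\tau(t_*)+i$ and $i\ge0$. Let $u_i$ be their levels, $\eta_i=\eta(s_i)$ and $\Lambda_i=\log(1/\eta_i)$. Blocks without constraints give empty events. All $o(1)$ terms below are uniform in $g$.

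**High blocks.** Suppose $u_i>\Lambda_i^{3/4}$. Compare with the constant barrier $\Lambda_i^{3/4}$. Propositions 4.2(iii) and 5.1 show that both $\mathbb P(E_i)$ and $\mathbb P(E_i^{\mathcal A})$ are at most $Ce^{-\Lambda_i^{9/8}}\le C\eta_i^9$.

By (2.2), $\tau=n^{1/3}\int_0^vx^{-1/3}(1-x)^{-1}dx$. If $v\le\frac12$, this is at most $3/\eta$. If $v\ge\frac12$ and $t\le e^n$, it is at most $4n^{4/3}\le C\eta^{-4}$. Hence $i+1\le C\eta_i^{-4}$, and $\sum_i\eta_i^9\le C\eta(t_*)\to0$. We may therefore delete all these blocks.

**Low blocks.** Fix $L$. Suppose $g(t)<-L$ for some $t$. Apply Proposition 4.2(iii) to the one-point barrier $-L$ at time $t$. It shows that both probabilities in the theorem are at most $F_2(-L)+o(1)$.

**The remaining case.** All blocks are now admissible. Put $p_i=\mathbb P(E_i^{\mathcal A})$. By Lemma 2.2 and Propositions 4.2 and 6.1, Lemma 7.1 applies to both $(E_i)$ and $(E_i^{\mathcal A})$, with the same $p_i$. Fix $\Sigma_0>0$. If $\Sigma>\Sigma_0$, both probabilities are at most $C_L/\Sigma_0$.

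If $\Sigma\le\Sigma_0$, fix $R$ and use the partition of Lemma 7.1(b), which is the same for both families. Each group that contains a constraint is a block of length $R$. If it starts at $s_i$, its level is at most $(\Lambda_i+1)^{3/4}\le\Lambda_i^{4/5}$, so it is admissible. Let $q_B$ and $q_B^{\mathcal A}$ be its two hitting probabilities. By Proposition 4.2(iii),
$$\Big|\prod_B(1-q_B)-\prod_B(1-q_B^{\mathcal A})\Big|\le\sum_B|q_B-q_B^{\mathcal A}|\le\eta(t_*)^{1/6}\,\Sigma_0\longrightarrow0 .$$

Thus the upper limit, as $n\to\infty$, of the largest difference over all $g$ is at most
$$F_2(-L)+\frac{C_L}{\Sigma_0}+C_L\Sigma_0\frac{\log R}R .$$
Let $R\to\infty$, then $\Sigma_0\to\infty$, then $L\to\infty$. This proves Theorem 2, and with it Theorem 1. ∎

## 8. Proofs of the limit laws

**Proposition 8.1.** *Let $g_k$ be continuous functions on compact intervals $J_k$ such that*
$$\min g_k\to\infty,\qquad\sup_{|\theta-\theta'|\le1}|g_k(\theta)^{3/2}-g_k(\theta')^{3/2}|\to0,\qquad\int_{J_k}\operatorname{Ai}(g_k(\theta))^2d\theta\to\lambda<\infty.$$
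*Then $\mathbb P(\mathcal A\le g_k\text{ on }J_k)\to e^{-\lambda}$.*

*Proof.* Let $B\subset J_k$ be an interval of fixed length $R\ge1$. Bound $g_k$ on $B$ by its minimum and its maximum. By Proposition 5.1, the hitting probability on $B$ is $(1+o(1))\int_B\operatorname{Ai}(g_k)^2$, uniformly in $B$, and it tends to zero uniformly.

Cut $J_k$ into unit intervals. Then $\Sigma\to\lambda$. For fixed $R$, the product in Lemma 7.1(b) tends to $e^{-\lambda}$, since the two incomplete groups at the ends are negligible. Now let $R\to\infty$. ∎

In particular, if $u_N\to\infty$ solves $N\operatorname{Ai}(u_N)^2=1$, then
$$\mathbb P\Big(\max_{[0,N]}\mathcal A\le u_N+\frac z{2\sqrt{u_N}}\Big)\longrightarrow e^{-e^{-z}}.\tag{8.1}$$

Now take the setting of Section 1.3, with $|S|\le\log T$. Apply Theorem 1 with $t_*=(\alpha+\delta)T$ and $m=\lceil\xi T-ST^{1/3}\rceil+n-1$. This is allowed by (1.1). We obtain
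$$\mathbb P\big(x_n^f(T)\ge\xi T-ST^{1/3}\big)=\mathbb P\big(\mathcal A(\tau(aT))\le G_T(a)\text{ for all }a\in I\big)+o(1),\tag{8.2}$$
where
$$G_T(a)=\frac{S+T^{-1/3}\Delta(aT)}{c_1(a)}+O(T^{-1/3}),\qquad\frac d{da}\tau(aT)=\frac{T^{1/3}}{c_2(a)}.$$

*Proof of Theorem 3.* Put $u=u_T+z/(2\sqrt{u_T})$ and $S=c_1u$. Then
$$AT^\gamma u^{-\gamma'}e^{-\frac43u^{3/2}}\to e^{-z},\qquad\operatorname{Ai}(u)^2=T^{-\gamma+o(1)}.$$
An error $o(u^{-1/2})$ in $G_T$ is absorbed by an arbitrarily small change of $z$, so we may ignore such errors.

Let $w_T=(T^{-2/3}\log T)^{1/p}$. By Proposition 5.1 and a union bound over $O(T^{1/3})$ unit intervals, any region where $G_T\ge c\log T$ can be discarded.

(a) Three regions can be discarded.

- For $a\ge\alpha_1+w_T$ we have $G_T\ge c\log T$.
- On $[\alpha_1,\alpha_1+w_T]$ we have $G_T\ge u-o(u^{-1/2})$. The hitting probability there is at most $C(1+T^{1/3}w_T)\operatorname{Ai}(u)^2\to0$.
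- For $a\le\alpha_0$ we have $G_T\ge(1+c)u$, because $c_1(\cdot)$ is strictly increasing. The hitting probability there is at most $CT^{1/3}\operatorname{Ai}((1+c)u)^2\to0$.

On $[\alpha_0,\alpha_1]$ the barrier is $uc_1/c_1(a)$. It satisfies the first two conditions of Proposition 8.1 in the time variable $\tau$. Laplace's method at the endpoint $\alpha_1$ gives
$$T^{1/3}\int_{\alpha_0}^{\alpha_1}\operatorname{Ai}\Big(\frac{uc_1}{c_1(a)}\Big)^2\frac{da}{c_2(a)}\sim\frac{T^{1/3}}{c_2}\cdot\frac{e^{-\frac43u^{3/2}}}{4\pi\sqrt u}\cdot\frac{c_1}{2c_1'(\alpha_1)u^{3/2}}\longrightarrow e^{-z}.$$
Proposition 8.1 proves (a).

(b) For $|a-\alpha_1|\ge w_T$ we have $G_T\ge c\log T$. For $|a-\alpha_1|\le w_T$,
$$G_T(a)=u+(\kappa+o(1))\,T^{2/3}|a-\alpha_1|^p/c_1+o(u^{-1/2}).$$
By monotonicity in the barrier, it suffices to replace $\kappa+o(1)$ by a constant $\kappa'$ and then let $\kappa'\to\kappa$ from both sides.

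The resulting barrier is $O(\log T)$ and has slope at most $T^{-\gamma+o(1)}$ in the variable $\tau$. Since $p>2$, we have $\gamma>0$, so Proposition 8.1 applies. Its integral is asymptotic to
$$\frac{T^{1/3}}{c_2}\operatorname{Ai}(u)^2\int_{\mathbb R}e^{-2\sqrt u\,\kappa'T^{2/3}|x|^p/c_1}dx\longrightarrow(\kappa/\kappa')^{1/p}e^{-z}.$$
Letting $\kappa'\to\kappa$ proves (b). ∎

*Proof of Theorem 4.* Use (8.2) and consider the windows $|t-t_i|\le R\,\ell(t_i)$. By (1.2) and Proposition 5.1, for large $R$ the probability of a hit outside the windows is at most
$$C\sum_{j\ge cR}\exp\Big(-\tfrac43\big(\kappa(\log j)^{2/3}-C\big)^{3/2}\Big).$$
This tends to $0$ as $R\to\infty$, because $\frac43\kappa^{3/2}>1$.

Fix $R$. The distances between the windows in the variable $\tau$ diverge, and the barrier is bounded below. By (2.1) and Proposition 6.1, the probability of no hit in any window factorizes up to $o(1)$.

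In window $i$ we have $\tau(t_i-\ell(t_i)\theta)=\tau(t_i)-\theta+o(1)$. The barrier there converges uniformly to $g_i(\theta)+S/c_1(\alpha_i)$. By (Q3) and the continuity statement in Remark 4.3, the $i$-th factor converges to
$$\mathbb P\Big(\sup_{[-R,R]}(\mathcal A-g_i)\le S/c_1(\alpha_i)\Big).$$
Letting $R\to\infty$ proves the product formula.

For sharpness, keep in (8.2) only the times $t_i-\ell(t_i)j$ with $0\le j\le R$. The upper limit of the probability is then at most
$$\mathbb P\big(\mathcal A(j)\le\kappa[\log(1+j)]^{2/3}+C\text{ for }0\le j\le R\big).$$
If $\frac43\kappa^{3/2}<1$, the one-point exceedance probabilities have a divergent sum, by (Q3). By Lemma 7.1(a), the bound tends to $0$ as $R\to\infty$. ∎

## References

[BB] R. Basu, S. Bhattacharjee, *Limit theorems for extrema of Airy processes*, arXiv:2406.11826.

[BBF] A. Borodin, A. Bufetov, P. L. Ferrari, *TASEP with a moving wall*, Ann. Inst. H. Poincaré Probab. Statist. 60 (2024), 692–720.

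[BF] A. Borodin, P. L. Ferrari, *Anisotropic growth of random surfaces in 2+1 dimensions*, Comm. Math. Phys. 325 (2014).

[CP] L. Chen, F. Pu, *Gumbel fluctuations of the maximum of the Airy₁ process*, arXiv:2611.23658.

[CQR] I. Corwin, J. Quastel, D. Remenik, *Continuum statistics of the Airy₂ process*, Comm. Math. Phys. 317 (2013).

[EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FG] P. L. Ferrari, S. Gernholt, *Tagged particle fluctuations for TASEP with dynamics restricted by a moving wall*, arXiv:2403.05366.

[FG2] P. L. Ferrari, S. Gernholt, *Half-space last passage percolation with inhomogeneous first row*, arXiv:2610.21413.

[G] S. Gernholt, *TASEP with a general initial condition and a deterministically moving wall*, arXiv:2412.03370.

[KOR] W. König, N. O'Connell, S. Roch, *Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles*, Electron. J. Probab. 7 (2002).

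[MQR] K. Matetski, J. Quastel, D. Remenik, *The KPZ fixed point*, Acta Math. 227 (2021), 115–203.

[N] C. M. Newman, *Normal fluctuations and the FKG inequalities*, Comm. Math. Phys. 74 (1980).

[OY] N. O'Connell, M. Yor, *A representation for non-colliding random walks*, Electron. Commun. Probab. 7 (2002).

[P] F. Pu, *Ergodicity, CLT and asymptotic maximum of the Airy₁ process*, arXiv:2311.11217.

[PS] M. Prähofer, H. Spohn, *Scale invariance of the PNG droplet and the Airy process*, J. Stat. Phys. 108 (2002).

[TW] C. A. Tracy, H. Widom, *Level-spacing distributions and the Airy kernel*, Comm. Math. Phys. 159 (1994).
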